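\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\OK}{\operatorname{OK}}
\newcommand{\dv}{\operatorname{div}}

\title[Quasilinear waves and non-trapping]{Uniform estimates for 2D quasilinear waves\\ on non-trapping backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

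\begin{document}

\begin{abstract}
We study quasilinear wave equations satisfying the null conditions on the plane perturbed, in a compact set, by a metric, a Dirichlet obstacle, or both. For the unperturbed plane, Li and Dong--LeFloch--Lei showed that the highest vector field norm of a small solution stays bounded. We prove that this norm is bounded for all time by the norm of the data if and only if the background is non-trapping. Moreover, the required smallness of the data does not depend on the order of the norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a connected open set with smooth boundary whose complement is a compact, possibly empty, subset of the open unit disk. Let $a$ be a smooth Riemannian metric and $\rho$ a smooth positive function on $\R^2$, equal to the Euclidean metric and to $1$ outside a compact subset of that disk. Put $\Delta_a=\rho^{-1}\sum_{j,k=1}^2\pa_j(\rho a^{jk}\pa_k)$ and $\square_a=\pa_{tt}-\Delta_a$. The subject of this paper is the problem
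\begin{equation}\label{eq}
\begin{cases}
\square_a u=h^{ij}(x,\pa u)\pa_{ij}u,\qquad t>2,\quad x\in\Omega;\\
u|_{\pa\Omega}=0,\qquad (u,\pa_tu)|_{t=2}=f=(f_1,f_2).
\end{cases}
\end{equation}
Repeated indices run over $0,1,2$, with $\pa_0=\pa_t$. The functions $h^{ij}(x,\xi)=h^{ji}(x,\xi)$ are smooth and vanish at $\xi=0$. For $|x|\ge1$ they are independent of $x$ and satisfy the quadratic and cubic null conditions:
\begin{equation}\label{null}
h^{ij}(\lambda\omega)\omega_i\omega_j=O(\lambda^3)\quad\text{as }\lambda\to0,\qquad\text{for all }\omega=(-1,\cos\theta,\sin\theta).
\end{equation}
With $\Ga=(\pa_t,\pa_1,\pa_2,\pa_\theta,L_0)$ and $L_0=t\pa_t+r\pa_r$, we set
\[
E_m(t)=\sum_{|\al|\le m}\|\pa\Ga^\al u(t)\|_{L^2(\Omega)}^2,\qquad \|f\|_{(m)}=\|f_1\|_{H^{m+1}(\Omega)}+\|f_2\|_{H^m(\Omega)}.
\]

On the flat plane, Alinhac \cite{Al01} constructed global solutions for small compactly supported data, with a bound for the highest norm that grows in time. Whether such growth really occurs is his question of blowup at infinity (cf.\ \cite{Al03}). Cai, Lei and Masmoudi \cite{CLM} excluded it for a class of divergence form nonlinearities. For all quadratic null forms it was excluded by Dong, LeFloch and Lei \cite{DLL}, using hyperboloids, and by Li \cite{Li}, without Lorentz boosts. Li's theorem states that $\sup_tE_m(t)<\infty$ if $h^{ij}=g^{kij}\xi_k$, $m\ge5$, and $\|f\|_{(m)}$ is below a threshold depending on $m$.

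Exterior domains and non-flat backgrounds are among the reasons given in \cite{Li} for avoiding the boosts, but they are not treated there. The closest result in this direction is due to Hou, Yin and Yuan \cite{HYY} (see also \cite{HY}). For a star-shaped obstacle and the Euclidean metric, they proved global existence for data small in $H^{119}\times H^{118}$. Their energy bounds lose derivatives and grow in time. They also omit $L_0$, whose coefficient $t$ is hard to absorb near the obstacle when the local decay is as slow as it is in two dimensions.

We determine all backgrounds $(\Omega,a,\rho)$ on which the highest norm, including all powers of $L_0$, is controlled by the data. A \emph{trajectory} is a unit speed broken geodesic of $a$ in $\overline\Omega$ that meets $\pa\Omega$ finitely often in bounded time, always transversally, and is reflected there by the law of equal angles. The background is \emph{non-trapping} if the trajectories contained in $\{|x|<1\}$ have bounded lengths, and \emph{trapping} otherwise. The data are \emph{compatible} if the functions $\pa_t^ju(2)$, $0\le j\le m$, computed from the equation, vanish on $\pa\Omega$.

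\begin{thm}\label{main}
Assume \eqref{null} and let the background be non-trapping. There is $\ve_0>0$, depending only on $\Omega,a,\rho,h$, with the following property. Let $m\ge4$, and let $f\in H^{m+1}\times H^m$ be compatible, supported in $\{|x|\le1\}$, with $\|f\|_{(\min\{m,5\})}<\ve_0$. Then \eqref{eq} has a unique global solution, and
\begin{equation}\label{bound}
\sup_{t\ge2}E_m(t)^{1/2}\le C\|f\|_{(m)}.
\end{equation}
In addition, $|\pa\Ga^\al u|\le C\|f\|_{(m)}t^{-1/2}\jb{t-r}^{-1/2}$ for $|\al|\le m-2$. The constant $C$ depends only on the equation, on $m$, and on an upper bound for $\|f\|_{(m)}$.
\end{thm}

\begin{thm}\label{conv}
Let the background be trapping and let $m\ge4$. Whatever $h$ is, there are no constants $\ve_0,C>0$ such that every $f\in C_c^\infty(\Omega\cap\{|x|<1\})^2$ with $\|f\|_{(m)}<\ve_0$ yields a global solution obeying \eqref{bound}. For $h=0$ there are compatible data, supported in $\{|x|\le1\}$ and with $\|f\|_{(m)}$ arbitrarily small, such that $\sup_tE_m(t)=\infty$.
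\end{thm}

\begin{rem}
The flat plane is non-trapping, so Theorem \ref{main} contains the theorem of \cite{Li}. It also shows that, for smooth data, one smallness condition in $H^6\times H^5$ bounds the norms of all orders. No smallness is required of $a$ or $\rho$, and no null condition is required in $|x|<1$. Any other radius can replace $1$, by scaling and a translation in time.
\end{rem}

The proof of Theorem \ref{main} has four steps.

Step 1. Geometry. We show that non-trapping yields a vector field $X$ with positive deformation tensor that points out of the obstacle (Lemma \ref{geo}). For Euclidean planar obstacles such fields go back to Morawetz, Ralston and Strauss \cite{MRS}. For surfaces without an obstacle, convex functions were obtained from a curvature flow in \cite{BGL}. Our argument treats the metric and the obstacle together. It borrows the maximum principle for stationary varifolds (cf.\ \cite{Wh}) and the doubling of variables \cite{CIL}.

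Step 2. The wave zone. We combine Alinhac's ghost weight with the $r^p$ multiplier of Dafermos and Rodnianski \cite{DR}, corrected by the quasilinear coefficients. This gains a power of $t$ for all good derivatives at top order, and takes the place of the nonlocal norm of \cite{Li}.

Step 3. The main piece. We use Morawetz's scaling multiplier \cite{Mo} in the form $t\pa_t+X+\frac12$. The commutators with the background are critical, and we absorb them by making $X$ large on a compact set. The resulting indefinite term is removed by a local equipartition of energy, based on the idea of the RAGE theorem. No resolvent estimate is needed.

Step 4. Interior decay. Step 3 uses the decay $t^{-1}$ of the coefficients near the obstacle, a rate which is also crucial in \cite{HYY}. Only the flux through the obstacle can decay this slowly. It solves a scalar Volterra equation, whose resolvent recovers the one logarithm lost in the source.

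Section 2 contains the geometric and linear lemmas. Theorem \ref{main} is proved in Sections 3--5, and Theorem \ref{conv} in Section 6.

\section{Preliminaries}

\subsection*{Notation}
We write $\square=\pa_{tt}-\Delta$, $\pa=(\pa_t,\na)$, $r=|x|$, $\jb s=(1+s^2)^{1/2}$ and
\[
q=t-r,\qquad\omega=(-1,x/r),\qquad T_i=\pa_i+\omega_i\pa_t,\qquad\pa_+=\pa_t+\pa_r .
\]
Thus $|Tw|^2=(\pa_+w)^2+(r^{-1}\pa_\theta w)^2$. The symbol $\Ga^{\le k}$ stands for the family $(\Ga^\al)_{|\al|\le k}$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and a subscript such as $\|\cdot\|_{r\le3}$ restricts it to that part of $\Omega$. The $a$-unit normal pointing into $\Omega$ is $\nu$. We let $\Pi w=w$ if $\pa\Omega\ne\emptyset$; otherwise $\Pi w$ is $w$ minus its mean over the unit disk. In both cases the local Poincar\'e inequality holds for $\Pi w$ whenever $w|_{\pa\Omega}=0$.

We use the classical local theory for $m\ge4$ (see \cite{DH,Ka,Ko}). For compatible data with $|\pa u|$ small, \eqref{eq} has a unique solution in $\bigcap_jC^j([2,t_2];H^{m+1-j})$ for some $t_2>2$. It continues as long as $|\pa u|$ stays small and $E_m$ stays bounded. For data supported in $r\le1$ it is supported in $q\ge1$. Commuting with $\pa_t$, elliptic regularity and Gronwall's inequality give the usual finite time estimate
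\begin{equation}\label{local}
E_m(t)\le C(t,m,\Lambda)E_m(2)\qquad\text{if }|\pa^{\le n}\pa u|\le\Lambda\text{ on }[2,t],\quad n:=\lfloor\tfrac{m+1}2\rfloor .
\end{equation}
Multiplier inequalities will be applied to finite energy solutions of linear equations with $C^2$ coefficients and right side in $C_tL^2_x$. They are justified by regularizing the data and the right side.

\begin{lem}\label{flat}
Let $t\ge8$ and let $w$ be supported in $q\ge1$. For $r\ge2$,
\begin{equation}\label{KS}
q|\pa_t\pa w|+\min\{r,q\}|\pa^2w|\ls|\pa\Ga^{\le1}w|+t|\square w|.
\end{equation}
In the region $r\ge t/4$, with $L^2$ norms taken over this region,
\begin{equation}\label{wz}
t|Tw|\ls|\Ga w|+q|\pa w|,\qquad\|w/q\|\le2\|\pa_rw\|,\qquad(tq)^{1/2}\|w(r,\cdot)\|_{L^2_\theta}\ls\|w\|+\|q\pa_rw\|.
\end{equation}
\end{lem}
\begin{proof}
The Klainerman--Sideris inequality (\cite{KS}; see \cite[Section 2]{Li} for the plane) bounds $q(|\pa_t\pa w|+|\Delta w|)$ by the right side of \eqref{KS}. Also $|\na^2w|\ls|\Delta w|+r^{-1}|\na\pa_\theta^{\le1}w|$. The first bound in \eqref{wz} follows from $t\pa_+=L_0+q\pa_r$. For the other two, integrate $\pa_r(rw^2/q)$ and $\pa_r(qw^2)$ outwards.
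\end{proof}

For a symmetric matrix $B$ and a vector field $Z=Z^k\pa_k$, write $B[v]=B^{ij}\pa_iv\pa_jv$ and
\[
B_Z^{ij}=\pa_k(Z^kB^{ij})-B^{kj}\pa_kZ^i-B^{ik}\pa_kZ^j .
\]
For a constant $\sigma$, the product rule gives
\begin{gather}
(Z+\pa_kZ^k)\pa_i(B^{ij}\pa_jv)=\pa_i(B^{ij}\pa_jZv)+\pa_i(B_Z^{ij}\pa_jv),\label{comm}\\
\pa_i(B^{ij}\pa_jv)(Zv+\sigma v)=\pa_iJ^i+(\tfrac12B_Z-\sigma B)[v],\qquad J^i=B^{ij}\pa_jv\,(Zv+\sigma v)-\tfrac12Z^iB[v].\label{mult}
\end{gather}

The next lemma is the only place where non-trapping is used.

\begin{lem}[An expanding vector field]\label{geo}
Let the background be non-trapping and let $0<\delta<1/3$. There are a smooth vector field $X$ and a smooth function $\lambda\ge1-\delta$ on $\overline\Omega$ such that
\[
\jb{\na^a_\xi X,\xi}_a\ge\lambda|\xi|_a^2\quad\text{for all tangent vectors }\xi,\qquad\jb{X,\nu}_a\ge0\quad\text{on }\pa\Omega .
\]
Moreover $\lambda=\delta^{-2}$ for $r\le1/\delta$, while $X=r\pa_r$ and $\lambda=1$ for large $r$.
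\end{lem}
\begin{proof}
In this proof inner products, gradients, Hessians and the distance $d$ are those of $a$. Let $M=\overline\Omega\cap\{r\le2\}$. A trajectory leaving the unit disk never returns, so the trajectories in $M$ have length at most some $\ell$.

Call a smooth function $\varphi$ \emph{admissible at $x$} if $\na^2\varphi(x)>0$ and, in case $x\in\pa\Omega$, also $\nu\varphi(x)>0$. Call a compact set in $M$ \emph{balanced at} one of its points $x$ if no function admissible at $x$ has a local maximum on the set at $x$. Call it \emph{balanced} if this holds at all its points. We note four facts.
\begin{itemize}
\item[(a)] A set balanced at $x$ remains so when enlarged.
\item[(b)] Being balanced at all points lying in a fixed open set is preserved under Hausdorff limits. Indeed, a local maximum can be made strict, and admissibility is an open condition.
\item[(c)] A trajectory $\gamma$ is balanced except possibly at its endpoints. Indeed, $\varphi\circ\gamma$ is strictly convex where $\varphi$ is admissible, because $\dot\gamma$ jumps by a positive multiple of $\nu$ at a reflection.
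\item[(d)] A balanced set lies in $\{r<1\}$, as one sees from $\varphi=r^2$.
\end{itemize}
By (a) and (b), the closure $\cB$ of the union of all balanced sets is balanced. We first prove that $\cB=\emptyset$. Suppose not.

\emph{Step 1. There is $c>0$ such that any trajectory $\gamma:[0,\ell']\to M$ which has both ends on $\{r=2\}$ and misses $\cB$ satisfies $d(\gamma,\cB)\ge c$.}

For $x\in\pa\Omega$ and nearby $y\in\overline\Omega$, Taylor's formula for a defining function of $\Omega$ gives $\nu_xd(x,y)\le Cd(x,y)$. Choose a smooth bounded function $b$ with $\nu b>C$. Then $\Psi(x,y)=\log d(x,y)-b(x)-b(y)$ satisfies $\nu_x\Psi<0$ when $x\in\pa\Omega$ and $d(x,y)>0$ is small, and symmetrically in $y$. For a large constant $\mu$, let $(s_0,y_0)$ minimize
\[
\Phi(s,y)=\Psi(\gamma(s),y)-\mu s\qquad\text{on }[0,\ell']\times\cB .
\]
Then $d_0:=d(\gamma(s_0),y_0)\le e^{\mu\ell+4\sup|b|}d(\gamma,\cB)$. Suppose $d_0$ is sufficiently small, depending on $\mu$. By (d), $s_0$ is not an endpoint. Nor is it a reflection time, since there $\pa_s\Phi$ would jump downwards. Hence $\Phi$ is smooth near $(s_0,y_0)$, and $\pa_s\Phi=0$ at that point.

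Identify the tangent planes at $y_0$ and $\gamma(s_0)$ by parallel transport along the short geodesic from $y_0$ to $\gamma(s_0)$. Let $e$ be its unit tangent and $\xi=\dot\gamma(s_0)$. The equation $\pa_s\Phi=0$ reads $\jb{\xi,e}=d_0(\mu+O(1))$. The kernel of $d_y\Phi$ is spanned by a unit vector $\zeta$ with $\jb{\zeta,e}=O(d_0)$. Since the dimension is two, we can choose the sign of $\zeta$ so that $z=\xi-\zeta$ satisfies $\jb{z,e^\perp}=O(\mu^2d_0^2)$. Move the two points along geodesics with velocities $\xi$ and $\zeta$. The variation formulas give $(d^2)'=2d_0\jb{z,e}$ and $(d^2)''=2|z|^2+O(d_0^2)$. Therefore
\[
\Phi''=\frac{\jb{z,e^\perp}^2-\jb{z,e}^2}{d_0^2}+O(1)=O(\mu^4d_0^2)-(\mu+O(1))^2+O(1)<0 .
\]
Take a smooth function $s(y)$ with $s(y_0)=s_0$ and $ds(\zeta)=1$, and put $\varphi(y)=-\Phi(s(y),y)$. Then $\varphi$ has a local maximum on $\cB$ at $y_0$. At that point $\na^2\varphi>0$ on $\ker d\varphi$, and $\nu\varphi>0$ if $y_0\in\pa\Omega$. So $e^{j\varphi}$ is admissible at $y_0$ for large $j$, a contradiction. Thus $d_0$ is bounded below, which proves Step 1.

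\emph{Step 2. The contradiction.} Since $M$ is connected, there is $x\in\Omega\setminus\cB$ with $|x|<2$ and $d(x,\cB)<c$. Let $O$ be the set of unit vectors $\xi$ at $x$ for which there are trajectories $\gamma_j$ in $M$ that end on $\cB$ and satisfy $(\gamma_j(0),\dot\gamma_j(0))\to(x,\xi)$. This set is closed.

If $\xi\in O$, a Hausdorff limit of $\cB\cup\gamma_j$ is balanced away from $x$, by (a)--(c). It also contains a geodesic segment leaving $x$ in the direction $\xi$. If both $\xi$ and $-\xi$ were in $O$, the union of the two limits would be balanced at $x$ too, contrary to $x\notin\cB$. So $O$ and $-O$ are disjoint closed subsets of a circle, and some $\xi$ lies in neither.

For almost every initial condition the trajectory exists for all positive and negative times \cite[Chapter 6]{CFS}. Take such an initial condition sufficiently close to $(x,\xi)$. The part of its trajectory in $M$ misses $\cB$, has both ends on $\{r=2\}$, and comes closer than $c$ to $\cB$. This contradicts Step 1. Hence $\cB=\emptyset$.

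\emph{Step 3. There is a smooth field $Y_0$ on $M$ with $\jb{\na_\xi Y_0,\xi}>0$ on the unit tangent bundle $SM$ and $\jb{Y_0,\nu}>0$ on $\pa\Omega$.}

Otherwise the Hahn--Banach theorem gives measures $\sigma_1,\sigma_2\ge0$, not both zero, such that
\begin{equation}\label{HB}
\int_{SM}\jb{\na_\xi Y,\xi}\,d\sigma_1+\int_{\pa\Omega}\jb{Y,\nu}\,d\sigma_2=0\qquad\text{for all smooth }Y .
\end{equation}
Let $\cB'$ be the projection to $M$ of their supports. It is nonempty, hence not balanced. So there are $x\in\cB'$, a closed disk centered at $x$, and a function $\varphi$ admissible in the disk whose restriction to $\cB'$ there has a strict maximum at $x$. Choose a smooth nondecreasing $\psi\ge0$ with $\psi(\varphi(x))>0$ that vanishes below $\varphi(x)-\epsilon$. For small $\epsilon$, some smooth $Y$ equals $\psi(\varphi)\na\varphi$ near the part of $\cB'$ in the disk and vanishes near the rest of $\cB'$. For this $Y$ the integrands in \eqref{HB} are nonnegative over $\cB'$ and positive near $x$, which is impossible.

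\emph{Step 4. Extension.} Choose a smooth $\beta_0$ with $\beta_0=0$ for $r\le1$, $\beta_0'>0$ for $r>1$, and $\beta_0=r$ for $r\ge2$. In the flat region the eigenvalues of $\na(\beta_0\pa_r)$ are $\beta_0'$ and $\beta_0/r$. Add to $\beta_0\pa_r$ a small multiple of $Y_0$, cut off in $3/2\le r\le2$. The sum $Y$ has uniformly positive deformation tensor and equals $r\pa_r$ for $r\ge2$. Let $X$ be a large multiple of $Y$ for $r\le2/\delta$. Continue it as $\beta(r)\pa_r$, with $\beta\ge r$, $\beta'\ge1-\delta$, and $\beta=r$ for large $r$. A function $\lambda$ as stated then exists.
\end{proof}

\begin{lem}[Local equipartition]\label{equi}
Let $\phi\in C_c^\infty(\overline\Omega)$ and $\delta>0$. There are $R,C$ and a quadratic form $Q[v]$ in $(v,\pa_tv)$, with $|Q[v]|\le C\|\pa v\|_{r\le R}^2$, such that for $t\ge4R$ and $v|_{\pa\Omega}=0$,
\[
\Big|\int\phi\,(v_t^2-|\na v|_a^2)\rho\,dx-\frac d{dt}Q[v]\Big|\le\delta\int_{r\le t/2}\Big(|\pa v|^2+\frac{v^2}{t^2}\Big)dx+C\|\square_av\|_{H^{-1}(\Omega\cap\{r<R\})}\|\pa v\|_{r\le R}.
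\]
\end{lem}
\begin{proof}
Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)^2$ in the norm $\|\mathbf v\|_{\mathcal H}^2=\int(|\na v|_a^2+v_t^2)\rho\,dx$, where $\mathbf v=(v,v_t)$. Let $U(s)$ be the unitary wave group on $\mathcal H$. The Dirichlet operator $\Delta_a$ has no eigenvalues, by Rellich's uniqueness theorem and unique continuation, so $U$ has continuous spectrum.

With $Q_0=\int\phi v_t\,\Pi v\,\rho\,dx$, integration by parts gives
\[
\int\phi(v_t^2-|\na v|_a^2)\rho=\frac{dQ_0}{dt}-\int\phi\,\Pi v\,\square_av\,\rho+\mathcal R(\mathbf v),\qquad\mathcal R=\int\big(\Pi v\jb{\na\phi,\na v}_a+\phi v_t(v_t-\Pi v_t)\big)\rho .
\]
By the compact Sobolev embedding, $\mathcal R$ is the form of a compact operator on $\mathcal H$. Up to a form of arbitrarily small norm it is therefore a finite sum of terms $\pm\jb{\mathbf v,e}_{\mathcal H}^2$ with $e\in C_c^\infty(\Omega)^2$. For such an $e$ put $e(s)=U(-s)e=(e_1(s),e_2(s))$ and $Q_e=-\int_0^\tau(1-s/\tau)\jb{\mathbf v,e(s)}^2_{\mathcal H}\,ds$. Then
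\[
\frac{dQ_e}{dt}=\jb{\mathbf v,e}_{\mathcal H}^2-\frac1\tau\int_0^\tau\jb{\mathbf v,e(s)}_{\mathcal H}^2ds-2\int_0^\tau\Big(1-\frac s\tau\Big)\jb{\mathbf v,e(s)}_{\mathcal H}\int e_2(s)\,\square_av\,\rho\,dx\,ds .
\]
The middle form has squared Hilbert--Schmidt norm $\tau^{-2}\int_0^\tau\!\int_0^\tau\jb{U(s-s')e,e}^2_{\mathcal H}\,ds\,ds'$. This tends to $0$ as $\tau\to\infty$, by Wiener's theorem on measures without atoms \cite{RS}. Fix $\tau$ large and let $Q=Q_0+\sum\pm Q_e$.

The functions $e(s)$, $0\le s\le\tau$, are smooth and vanish on $\pa\Omega$. They and $\phi$ are supported in some disk $\{r<R\}$, $R\ge1$. This gives the bounds for $Q$ and for the terms containing $\square_av$. What remains is a form of arbitrarily small norm on $\mathcal H$ which depends only on $\mathbf v|_{r\le R}$. Evaluate it on $\zeta(x/t)\mathbf v$, where $\zeta=1$ on $\{|z|\le1/4\}$ and $\zeta$ is supported in $\{|z|\le1/2\}$.
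\end{proof}

Fix a smooth radial $\chi_1$ with $\chi_1=0$ for $r\le2$ and $\chi_1=1$ for $r\ge3$, and define the flux $c[w]=\int\na\chi_1\cdot\na w\,dx$. If $\pa\Omega\neq\emptyset$, the Lax--Milgram lemma gives $G$ with $\Delta_aG=0$, $G|_{\pa\Omega}=0$ and $\na(G-\frac1{2\pi}\chi_1\log r)\in L^2$. Then $c[G]=1$ and $\na G=O(\jb r^{-1})$. If $\pa\Omega=\emptyset$, put $G=0$.

\begin{lem}\label{ell}
If $w\in H^2\cap H_0^1(\Omega)$ has bounded support, then $\|\na w-c[w]\na G\|_{L^8}\ls\|\Delta_aw\|_{L^{8/5}}$.
\end{lem}
\begin{proof}
Let $g=\Pi(w-c[w]G)$. Local elliptic regularity, and the Hardy--Littlewood--Sobolev inequality for $\chi_1g$, give
\[
\|\na g\|_{L^8}\ls\|\Delta_ag\|_{L^{8/5}}+\|g\|_{W^{1,8/5}(r\le4)}.
\]
If the lemma failed, compactness would produce $g=\Pi g\ne0$ with $\Delta_ag=0$, $g|_{\pa\Omega}=0$, $\na g\in L^8$ and $c[g]=0$. (The last property is automatic if $\pa\Omega=\emptyset$.) The Fourier expansion in $r>2$ shows that $g=O(1)$ and $\na g=O(r^{-2})$. Integration by parts then gives $\na g=0$, so $g=0$, a contradiction.
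\end{proof}

\begin{lem}[A Volterra equation]\label{volt}
Let $k(s)=\mu/(L+s)$ with $\mu,L>0$. Suppose that $c$ is continuous and $c+k*c=g_1+g_2$ on $[0,s_0]$, where
\[
|g_1|+\jb s|g_1'|\le\jb s^{-1}\log(2+s),\qquad|g_2|\le\jb s^{-1}.
\]
Then $|c(s)|\le C(\mu,L)\jb s^{-1}$.
\end{lem}
\begin{proof}
We have $c=g-R*g$, where $g=g_1+g_2$ and $R+k*R=k$. The resolvent $R$ of a locally integrable, completely monotone kernel is integrable and completely monotone \cite[Chapter 5, Section 3]{GLS}. In particular $R$ is nonnegative and nonincreasing. The Laplace transforms satisfy $\hat R=\hat k/(1+\hat k)$. For $s\ge2$ we have $\hat k(1/s)\gtrsim\log s$ and $-\hat k'(1/s)\le\mu s$. Hence $\int_0^\infty R=1$, and
\[
\int_s^\infty R\ls1-\hat R(1/s)\ls\frac1{\log s},\qquad s^2R(s)\ls\int_0^s\tau R(\tau)\,d\tau\ls-\hat R'(1/s)\ls\frac s{\log^2s}.
\]
We may assume $s\ge4$. These bounds give $|R*g_2|\ls s^{-1}$. They also show that each term on the right of
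\[
(g_1-R*g_1)(s)=g_1(s)\int_{s/2}^\infty R+\int_0^{s/2}R(\tau)\big(g_1(s)-g_1(s-\tau)\big)d\tau-\int_{s/2}^sR(\tau)g_1(s-\tau)\,d\tau
\]
is $O(s^{-1})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Recall that $n=\lfloor(m+1)/2\rfloor$, and define
\[
W_k(t)=\|(tq)^{1/2}\pa\Ga^{\le k}u\|_{L^\infty}+\|(t/q)^{1/2}\Ga^{\le k+1}u\|_{L^\infty(r\ge t/4)} .
\]

\begin{prop}\label{apriori}
Let the background be non-trapping. There is $\ve_*>0$, depending only on the equation, such that the following holds for all $m\ge4$ and $\Lambda>0$. If $u$ is a solution on $[2,t_2]$ with $W_1\le\ve_*$, $W_n\le\Lambda$ and $E_m(2)\le\Lambda$, then
\[
E_m^{1/2}+W_{m-2}\le C(m,\Lambda)E_m(2)^{1/2}\qquad\text{on }[2,t_2].
\]
\end{prop}

This implies Theorem \ref{main}. The equation gives $E_m(2)^{1/2}\le C\|f\|_{(m)}$. For $m=4,5$ we have $n=m-2$. So for small data the assumption $W_n\le\ve_*$ improves to $W_n\le\ve_*/2$, and the theorem follows by continuity. For $m\ge6$ we have $n\le m-3$, so the theorem for $m-1$ supplies the hypotheses of the proposition. Induction on $m$ completes the argument.

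The proposition is proved in this section and the next two. Constants $C$, and those in $\ls$ and $O(\cdot)$, may depend on $m$ and $\Lambda$. Constants $C_*$ depend only on the equation. We choose first $\ve_*$, then a small $\delta=\delta(m,\Lambda)$, and last a large time $t_1=t_1(m,\Lambda,\delta)$. Dependence on $\delta$ is shown by writing $C_\delta$. Until Section 5, none of these constants depends on $t_1$.

On $[2,t_1]$ the proposition follows from \eqref{local} and Sobolev embedding. We therefore work on $[t_1,t_2]$. By \eqref{local}, all the energies at time $t_1$ that appear below are at most $D^2$, where $D=C(m,\Lambda,t_1)E_m(2)^{1/2}$.

\subsection{The commuted equation}
Take a smooth radial $\chi$ with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge3/2$. The fields
\[
Z=(\pa_t,\ \chi\pa_1,\ \chi\pa_2,\ \chi\pa_\theta,\ t\pa_t+\chi r\pa_r)
\]
preserve the boundary condition and equal $\Ga$ for $r\ge3/2$. In $r\le3$, $Z^\al$ is a combination of the $\Ga^{\le|\al|}$, and $\Ga^\al$ is a combination of the $\na^jZ^\beta$ with $j+|\beta|\le|\al|$. The coefficients are smooth functions of $x$.

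Write $\rho\,\square_a=\pa_iA^{ij}\pa_j$, $h=h(x,\pa u)$ and $N=h^{ij}\pa_{ij}u$. Let $\hat Z=Z+\pa_kZ^k-c_Z$, where $c_Z=1$ for the last field and $c_Z=0$ for the others. Then $A_Z-c_ZA$ is independent of $t$ and supported in $r\le3/2$. By \eqref{comm} and induction, $v=Z^\al u$, $|\al|\le m$, satisfies
\begin{equation}\label{ce0}
\rho\,\square_av=\hat Z^\al(\rho N)+K_\al,\qquad K_\al=\sum_{|\beta|<|\al|}\pa_i\big(k_{\al\beta}^{ij}(x)\pa_jZ^\beta u\big),
\end{equation}
with $k_{\al\beta}$ smooth and supported in $r\le3/2$. Equivalently,
\begin{equation}\label{ce}
\pa_i\big((A-\rho h)^{ij}\pa_jv\big)=F_\al+K_\al,\qquad F_\al=\hat Z^\al(\rho N)-\pa_i(\rho h^{ij}\pa_jv).
\end{equation}

\begin{lem}[Interior bounds]\label{int}
For $r\le t/2$, $1\le k\le m$ and $|\al|\le m$,
\begin{gather}
\jb r|\pa^2\Ga^{\le k-1}u|+t|\pa_t\pa\Ga^{\le k-1}u|+t\jb r|\Ga^{\le k-1}N|\ls|\pa\Ga^{\le k}u|,\label{i1}\\
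t\jb r|F_\al|\ls|\pa\Ga^{\le|\al|}u|.\label{i2}
\end{gather}
Furthermore, for $j+|\beta|\le k\le m$,
\begin{gather}
\|\pa Z^\beta u\|_{H^j(r\le2)}\ls\|\pa Z^{\le|\beta|}u\|_{r\le3}+t^{-1}\|\pa\Ga^{\le k}u\|_{r\le3},\label{i3}\\
\|\pa\Ga^{\le k}u\|_{r\le3}\ls\|\pa Z^{\le k}u\|_{r\le3},\qquad\|K_\al\|\ls\|\pa Z^{\le|\al|-1}u\|_{r\le3}+t^{-1}\|\pa Z^{\le|\al|}u\|_{r\le3}.\label{i4}
\end{gather}
\end{lem}
\begin{proof}
The quantity $|\Ga^{\le k-1}N|$ is bounded by a sum of products of at least two factors $|\pa\Ga^{\le l}u|$, whose orders $l$ add up to at most $k$. All factors except the highest have order at most $n$, so they are $O(1/t)$. Thus $t|\Ga^{\le k-1}N|\ls|\pa\Ga^{\le k}u|$. The first two bounds in \eqref{i1} now follow from \eqref{KS} for $r\ge2$, and from $t\pa_t=L_0-r\pa_r$ for $r\le2$. For $r\ge2$ every product contains a second derivative, which therefore gains $\jb r^{-1}$. This proves \eqref{i1}. The same count gives \eqref{i2}: in $F_\al$ the orders add up to at most $|\al|+1$, and none exceeds $|\al|$.

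In \eqref{i3}, terms with a time derivative and at least one further derivative are covered by \eqref{i1}. For the others, with $j\ge1$, apply the elliptic estimate
\[
\|\na w\|_{H^j(r\le2)}\ls\|\Delta_aw\|_{H^{j-1}(r\le3)}+\|\na w\|_{r\le3}
\]
to $w=Z^\beta u$, and use $\rho\Delta_aw=\rho w_{tt}-\hat Z^\beta(\rho N)-K_\beta$. The first two terms are covered by \eqref{i1}, and $K_\beta$ by \eqref{i1} and induction on $|\beta|$. Summing \eqref{i3} and absorbing its last term gives the first bound in \eqref{i4}. The second follows from \eqref{i1} and \eqref{i3} with $j=1$.
\end{proof}

\subsection{The wave zone}
In this subsection $r\ge t/4$. Put $\eta=h^{ij}\omega_i\omega_j$ and
\[
U_k=|\pa\Ga^{\le k}u|+\frac{|\Ga^{\le k+1}u|}q,\qquad P_k=|\pa\Ga^{\le k}u|+\frac{|\Ga^{\le k}u|}q,\qquad V_k=|\pa\Ga^{\le k}u|+q|\pa^2\Ga^{\le k-1}u| .
\]
Then $U_{k-1}\le P_k\le U_k\le(tq)^{-1/2}W_k$. By \eqref{wz}, $\|P_m\|_{r\ge t/4}\ls E_m^{1/2}$.

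\begin{lem}[Decay estimates]\label{ext}
For $1\le k\le m$ and $v=Z^\al u$ with $|\al|\le m$,
\begin{gather}
V_k\ls P_k,\qquad t|\Ga^{\le k-1}N|\ls P_k^2,\qquad U_{m-2}+\|U_{m-1}\|_{L^2_\theta}\ls(tq)^{-1/2}E_m^{1/2},\label{e1}\\
|\Ga^{\le1}h|+t|Th|\le C_*\ve_*(tq)^{-1/2},\qquad|\Ga^{\le1}\eta|+\frac tq|T\eta|\le C_*\ve_*t^{-3/2}q^{1/2},\label{e2}\\
|F_\al|+|\pa_ih^{ij}\pa_jv|\le C_*\ve_*t^{-1/2}q^{-3/2}|Tv|+Ct^{-3/2}P_m.\label{e3}
\end{gather}
Also $|(\pa_th)[v]|$ is at most $|\pa v|$ times the right side of \eqref{e3}.
\end{lem}
\begin{proof}
Split $N$ into a quadratic null form, a cubic null form, and a remainder of order at least four. The fields $\Ga$ act on multilinear null forms by the Leibniz rule, up to null forms containing fewer fields \cite[Lemma 6.6.5]{Ho}. Consider a term with a factor $\pa^2\Ga^lu$, whose highest other factor is $\pa\Ga^{l'}u$, where $l,l'\le m-1$ and $l+l'\le m$. Its remaining factors have order at most $n$, so they are $O(t^{-1/2})$. By \eqref{wz},
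\[
|T\Ga^{\le l'}u|\ls qt^{-1}U_{l'},\qquad|T\pa\Ga^{\le l}u|\ls t^{-1}V_{l+1}.
\]
After the substitution $\pa_i=T_i-\omega_i\pa_t$, each term of a null form contains a derivative $T$. Each term from the remainder has at least two factors $O(t^{-1/2})$. In either case the term is
\begin{equation}\label{term}
O(t^{-1}U_{l'}V_{l+1}).
\end{equation}
Now \eqref{KS} gives $V_k\ls|\pa\Ga^{\le k}u|+\sum_{l+l'\le k-1}U_{l'}V_{l+1}$. The terms with $l'\le n$ are absorbed, since $t_1$ is large. In particular $V_1\le C_*U_1$ and $V_n\ls t^{-1/2}$. If $l'>n$, then $l+1\le n$. This proves the first two bounds in \eqref{e1}. The third follows from the last inequality of \eqref{wz}, applied to $\pa\Ga^{\le m-1}u$ and $q^{-1}\Ga^{\le m}u$, and Sobolev embedding on the circle.

The bound for $h$ follows from $V_1\le C_*U_1$. By \eqref{null} and $\pa u=Tu-\omega u_t$, we can write $\eta=H_0u_t^3+H_1\cdot Tu$, with $H_0,H_1$ smooth functions of $(\omega,\pa u)$. Hence $|\Ga^{\le1}\eta|\le C_*(U_1^3+qt^{-1}U_1)$. Together with \eqref{wz}, this gives \eqref{e2}.

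Let $\tau^{kij}=(\pa_{\xi_k}h^{ij})(\pa u)$. Differentiating \eqref{null} gives $|\tau^{kij}\omega_k\omega_i\omega_j|\le C_*(|Tu|+|\pa u|^2)\le C_*/t$. So any full contraction of $\tau$ with $\pa^2u\otimes\pa v$ is at most
\[
C_*|\pa^2u||Tv|+C_*\big(|T\pa u|+t^{-1}|\pa^2u|\big)|\pa v|\le C_*\ve_*\big(t^{-1/2}q^{-3/2}|Tv|+t^{-3/2}|\pa v|\big).
\]
This covers $\pa_ih^{ij}\pa_jv$ and the term $\tau^{kij}\pa_kv\,\pa_{ij}u$ of $F_\al$. The same argument applies to $(\pa_th)[v]=\tau^{kij}\pa_ku_t\,\pa_iv\,\pa_jv$. All other terms of $F_\al$ have the form \eqref{term}, with $\min\{l',l+1\}\le n$. They are therefore $O(t^{-3/2}P_m)$.
\end{proof}

Define
\[
\cF(t)=t^{-1/2}\|q^{-3/2}T\Ga^{\le m}u\|_{r\ge t/4}+t^{-3/2}E_m^{1/2},\qquad D_1=D+t_1^{-1/8}\sup_{[t_1,t_2]}E_m^{1/2}.
\]
By \eqref{e3}, $\|F_\al\|_{r\ge t/4}\ls\cF$.

\begin{lem}[Gain for the good derivatives]\label{rp}
For $t_1\le t\le t_2$ we have $\int_{t_1}^ts^{1/2}\cF(s)\,ds\ls D_1t^{1/8}$. Consequently $\int_{t_1}^{t_2}\cF\ls D_1$.
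\end{lem}
\begin{proof}
Use the coordinates $(t,q,\theta)$ and the frame $e_0=-\pa_r$, $e_1=\pa_+$, $e_2=r^{-1}\pa_\theta$. Here $e_0$ and $e_1$ are the coordinate derivatives in $q$ and $t$. All commutators of the frame are $O(1/t)e_2$. Capital indices take the values $1,2$. We have $\pa_i=-\omega_ie_0+c_i^A(\theta)e_A$ with smooth coefficients $c_i^A$.

Let $\psi=\zeta(r/t)r^{1/2}v$, where $\zeta$ is smooth, vanishes on $[0,1/4]$, and equals $1$ on $[1/2,\infty)$. Let $P=r^{1/2}P_m$, so that $\int P^2dq\,d\theta\ls E_m$. Then $|\pa\psi|+|\psi|/q\ls P$ and $T\psi=r^{1/2}Tv+O(qP/t)$. Set
\[
L=e_1+h^{ij}\omega_ic_j^Ae_A-\tfrac12\eta e_0,\qquad g^{AB}=\operatorname{diag}(1,-1)^{AB}-h^{ij}c_i^Ac_j^B .
\]
Since $r^{1/2}\square r^{-1/2}=2e_0e_1+e_1^2-e_2^2-\frac1{4r^2}$, equation \eqref{ce} and the bounds \eqref{e2}, \eqref{e3} give
\begin{equation}\label{psi}
2e_0L\psi+g^{AB}e_Ae_B\psi=\tilde F,\qquad|\tilde F|\le C_*\ve_*(tq)^{-1/2}|T\psi|+Ct^{-3/2}q^{1/2}P .
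\end{equation}
The terms with derivatives of $\zeta$ are included here, because $q\sim t$ on their support.

Let $p=7/4$ and $w=t^pq^{-3}$. Multiply \eqref{psi} by $wL\psi$ and integrate in $dq\,d\theta$. Call an integrand an \emph{error} if it is bounded by $C_*\ve_*wt^{-1}|T\psi|^2+Ct^{p-3}P^2$.

The first term of \eqref{psi} contributes $3wq^{-1}(L\psi)^2$. The right side contributes at most $wq^{-1}(L\psi)^2+wq\tilde F^2$, and $wq\tilde F^2$ is an error. By \eqref{e2} and $q\le t$, the remaining $2wq^{-1}(L\psi)^2$ is at least $wt^{-1}(e_1\psi)^2$, up to an error.

The part of the second term of \eqref{psi} that does not involve $h$ contributes
\[
\frac12\frac d{dt}\int w|T\psi|^2+\int w\Big(-\frac p{2t}(e_1\psi)^2+\Big(\frac1r-\frac p{2t}\Big)(e_2\psi)^2\Big).
\]
The rest is a sum of three terms $\mu^{AB}e\psi\,e_Ae_B\psi$, with $e\in\{e_0,e_1,e_2\}$ and $\mu$ symmetric. Each equals
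\[
e_A(\mu^{AB}e\psi\,e_B\psi)-\tfrac12e(\mu^{AB}e_A\psi\,e_B\psi)
\]
up to a remainder bounded by $C_*|T\mu||e\psi||T\psi|+C_*(|e\mu|+|\mu|/t)|T\psi|^2$. For $e=e_1,e_2$, \eqref{e2} gives $|\mu|+t|T\mu|\le C_*\ve_*w$. For $e=e_0$ it gives $|\mu|+|e_0\mu|+\frac tq|T\mu|\le C_*\ve_*wt^{-3/2}q^{1/2}$. So the remainders are errors. Only the $e_1$-derivatives survive integration. They change the density $\frac12w|T\psi|^2$ by at most $C_*\ve_*w|T\psi|^2+Ct^{p-3}P^2$.

Altogether, the bulk is at least $(1-\frac p2)wt^{-1}|T\psi|^2$, up to errors. For $\ve_*$ small, integration in time yields
\[
\int_{t_1}^{t_2}t^{3/4}\|q^{-3/2}Tv\|^2_{r\ge t/4}\,dt\ls D^2+t_1^{-1/4}\sup E_m\le D_1^2 .
\]
The first claim follows from the Cauchy--Schwarz inequality and $\log(t/t_1)\ls(t/t_1)^{1/8}$. The second follows by dyadic summation.
\end{proof}

\section{Estimate of the main piece}

\subsection{The scaling energy}
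Define
\[
\mathsf e[v]=q|\pa v|^2+t|Tv|^2+\frac{v^2}t,\qquad\cE_k=\sum_{|\al|\le k}\int\mathsf e[Z^\al u]\,dx,\qquad I_k=\|\pa Z^{\le k}u\|^2_{r\le1/\delta},
\]
and $\cE_{-1}=0$. By \eqref{i4}, for $|\al|\le k\le m$,
\begin{equation}\label{loc}
\|\pa\Ga^{\le k}u\|^2_{r\le t/2}\ls t^{-1}\cE_k,\qquad\|K_\al\|^2\ls t^{-1}\cE_{k-1}+t^{-3}\cE_k .
\end{equation}
We shall prove
\begin{equation}\label{scal}
\cE_m(t)\le C_\delta D_1^2\,t^{1/4}.
\end{equation}

\noindent\textbf{Notation.} Fix $k\le m$. We denote by $\OK$ any quantity whose absolute value is at most
\[
C\delta t^{-1}\cE_k+C\delta^{-1}I_k+C_\delta t^{-1}\cE_{k-1}.
\]
Examples are $C(I_k\cE_k/t)^{1/2}$, $C_\delta t^{-1}(\cE_k\cE_{k-1})^{1/2}$ and, since $t_1$ is large, $C_\delta t^{-2}\cE_k$.

Take $X,\lambda$ from Lemma \ref{geo}. Put $\dv X=\rho^{-1}\na\cdot(\rho X)$ and $\phi=\frac12(\dv X-\lambda-1)$, which has compact support. Take $Q$ and $R=R(\delta)$ from Lemma \ref{equi}. We may take $R$ so large that $X=r\pa_r$ and $\lambda=1$ for $r\ge R$. For $v=Z^\al u$, $|\al|\le k$, multiply \eqref{ce} by
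\[
\cM v=Sv+\tfrac12v,\qquad S=t\pa_t+X,
\]
and apply \eqref{mult} with $B=A-\rho h$. Note that $|\cM v|^2\le C_*t\,\mathsf e[v]$. On $\pa\Omega$ we have $v=0$ and $B[v]\le0$. The outward flux of $J$ there is a positive multiple of $-\jb{X,\nu}_aB[v]\ge0$. Hence
\begin{equation}\label{id}
\frac d{dt}\int J^0+\frac12\int(B_S-B)[v]\le\int(F_\al+K_\al)\cM v .
\end{equation}

\emph{The energy.} After an integration by parts in $vXv$, the contribution of $A$ to $2t\int J^0$ is
\[
\int\Big((\cM v)^2+t^2|\na v|_a^2-(Xv)^2+\big(\tfrac12\dv X-\tfrac14\big)v^2\Big)\rho\,dx .
\]
For $r\ge R$ the integrand is $(L_0v+\frac v2)^2+(t^2-r^2)v_r^2+t^2r^{-2}v_\theta^2+\frac34v^2$, which is comparable to $t\,\mathsf e[v]$. For $r\le R$ it is comparable to $t\,\mathsf e[v]$ up to a term bounded by $C_\delta v^2$. That term is negligible, because the embedding $\dot W^{1,8/5}\subset L^8$ gives $\|v\|^2_{r\le R}\le C_\delta t^{1/2}\|\na v\|^2$.

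For $r\ge t/4$ write $\pa v=Tv-\omega v_t$. Since $L_0\omega=0$, \eqref{e2} gives
\begin{equation}\label{hv}
|h[v]|+|(L_0h)[v]|\le C_*\big(|\Ga^{\le1}\eta||\pa v|^2+|\Ga^{\le1}h||Tv||\pa v|\big)\le C_*\ve_*t^{-1}\mathsf e[v].
\end{equation}
For $r\le t/4$ we have $|\Ga^{\le1}h|\le C_*\ve_*/t$. So $h$ contributes at most $C_*\ve_*\mathsf e[v]$ to $J^0$. Finally $|Q[v]|\le C_\delta t^{-1}\int\mathsf e[v]$. We conclude that
\begin{equation}\label{coer}
C_*^{-1}\int\mathsf e[v]\le\int J^0+Q[v]\le C_*\int\mathsf e[v].
\end{equation}

\emph{The bulk.} With $\xi$ the $a$-gradient of $v$, a direct computation gives
\begin{align*}
\frac1{2\rho}(A_S-A)[v]&=\jb{\na_\xi^aX,\xi}_a-v_t^2+\frac{\dv X}2(v_t^2-|\na v|_a^2)\\
&\ge\frac{\lambda-1}2(v_t^2+|\na v|_a^2)+\phi\,(v_t^2-|\na v|_a^2).
\end{align*}
To apply Lemma \ref{equi}, substitute $v_{tt}=\square_av+\Delta_av$ in the term $h^{00}v_{tt}$ of \eqref{ce} and solve for $\square_av$. Every remaining second derivative of $v$ contains a spatial derivative, and its coefficient is $O(1/t)$ in $C^1$. By \eqref{i2},
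\[
\|\square_av\|_{H^{-1}(\Omega\cap\{r<R\})}\le C_\delta\big(\|K_\al\|+t^{-1}\|\pa\Ga^{\le k}u\|_{r\le R}\big).
\]
By \eqref{loc}, the right side in Lemma \ref{equi} is thus $\OK$. The contribution of $h$ to $(B_S-B)[v]$ is $-(L_0h)[v]$ for $r\ge t/4$, and is bounded by $C_\delta t^{-1}|\pa v|^2$ for $r\le t/4$. Using \eqref{hv} and the properties of $\lambda$, we obtain
\begin{equation}\label{bulk}
\frac12\int(B_S-B)[v]\ge\frac d{dt}Q[v]+\frac{\|\pa v\|^2_{r\le1/\delta}}{C_*\delta^2}-\frac{C_*\ve_*}t\int\mathsf e[v]+\OK .
\end{equation}

\emph{The nonlinear terms.} Splitting the interior at $r=1/\delta$ and using \eqref{i2}, we get
\[
\int|F_\al\,\cM v|\ls t^{1/2}\cF\cE_k^{1/2}+\big(I_k^{1/2}+\delta(\cE_k/t)^{1/2}\big)(\cE_k/t)^{1/2}=t^{1/2}\cF\cE_k^{1/2}+\OK .
\]

\emph{The commutator.} By \eqref{loc}, $\int K_\al Xv=\OK$. Consider a term $\pa_i(k^{ij}\pa_jw)$ of $K_\al$, where $w=Z^\beta u$ and $|\beta|<k$. By \eqref{i1} and \eqref{i4},
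\begin{equation}\label{tw}
\|\pa w\|_{r\le2}+t\|\pa_t\pa w\|_{r\le2}\ls I_k^{1/2}.
\end{equation}
For $i=0$, the pairing with $tv_t+\frac v2$ is therefore at most $C(I_k\cE_k/t)^{1/2}=\OK$. For $i=1,2$ the pairing equals
\[
-\frac d{dt}\int t\,k^{ij}\pa_jw\,\pa_iv+\int k^{ij}\big(t\pa_t+\tfrac12\big)\pa_jw\,\pa_iv .
\]
The last integral is $O(I_k)=\OK$. The differentiated one is $O((\cE_k\cE_{k-1})^{1/2})$.

\emph{Conclusion.} Sum \eqref{id} over $|\al|\le k$. For small $\delta$, the term $I_k/(C_*\delta^2)$ from \eqref{bulk} absorbs $C\delta^{-1}I_k$. Integrating and using \eqref{coer}, we find
\[
\cE_k(t)\le CD^2+C\cE_{k-1}(t)+\int_{t_1}^t\Big((C_*\ve_*+C\delta)\frac{\cE_k}s+C_\delta\frac{\cE_{k-1}}s+Cs^{1/2}\cF\cE_k^{1/2}\Big)ds .
\]
Let $y_k=\sup_{[t_1,t_2]}t^{-1/4}\cE_k$. Choose $\ve_*$, and then $\delta$, so that $C_*\ve_*\le1/16$ and $C\delta\le1/16$. Lemma \ref{rp} gives
\[
y_k\le CD^2+\tfrac12y_k+C_\delta y_{k-1}+CD_1y_k^{1/2}.
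\]
Now \eqref{scal} follows by induction on $k$.

\subsection{The highest norm}
Apply \eqref{mult} to \eqref{ce} with the multiplier $\pa_tv$, for $|\al|\le m$. The boundary flux vanishes, $J^0\sim|\pa v|^2$, and the bulk is $-\frac12\rho(\pa_th)[v]$. By \eqref{i2}, \eqref{loc} and Lemma \ref{ext},
\[
\int\big(|(\pa_th)[v]|+|F_\al v_t|\big)\ls\cF E_m^{1/2}+t^{-2}\cE_m .
\]
Integrating by parts as above and using \eqref{tw}, we see that $\int K_\al v_t$ is the time derivative of a quantity $O(t^{-1}\cE_m)$, plus $O(t^{-2}\cE_m)$. Hence \eqref{i4}, \eqref{scal} and Lemma \ref{rp} give $\sup E_m\le C_\delta D_1^2+CD_1\sup E_m^{1/2}$. That is,
\[
\sup E_m^{1/2}\le C_\delta D_1=C_\delta D+C_\delta t_1^{-1/8}\sup E_m^{1/2}.
\]
We now fix $t_1$ so large that the last term is absorbed. This proves the bound for $E_m$ in Proposition \ref{apriori}. By \eqref{e1}, it also bounds the part of $W_{m-2}$ coming from $r\ge t/4$.

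\section{Further estimates}

From now on constants may depend on $\delta$ and $t_1$, and we take $D=E_m(2)^{1/2}$. Note that $D^2\ls D$. It remains to prove
\begin{equation}\label{goal}
|\pa\Ga^{\le m-2}u|\ls D/t\qquad\text{for }r\le t/4 .
\end{equation}
By \eqref{scal}, \eqref{loc} and \eqref{i1}, with all norms taken over $r\le t/2$,
\begin{equation}\label{known}
t^{-1}\|Z^{\le m}u\|+\|\pa\Ga^{\le m}u\|+t\|\pa_t\pa\Ga^{\le m-1}u\|+t\|\Ga^{\le m-1}N\|\ls Dt^{-3/8}.
\end{equation}
It suffices to show that
\begin{equation}\label{L8}
\|\pa Z^\beta u\|_{L^8(r\le t/3)}\ls D/t,\qquad|\beta|\le m-2 .
\end{equation}
Indeed, for $r\le2$, \eqref{goal} then follows from \eqref{i3} and $H^2\subset L^\infty$. For $r\ge2$ it follows from the bound $|g(x)|\ls\|g\|_{L^2}+\|\Delta g\|_{L^2}$ on the disk of radius $1/2$ about $x$, applied to $g=\pa\Ga^{\le m-2}u$. Here $\Delta g=g_{tt}-\square g$ is controlled by \eqref{known}.

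We prove \eqref{L8} by induction on $|\beta|$. Let $w=Z^\beta u$. By the Sobolev inequality on a disk and \eqref{known},
\[
\|w_t\|_{L^8(r\le t/2)}\ls t^{-3/4}\|w_t\|_{r\le t/2}+t^{1/4}\|\na w_t\|_{r\le t/2}\ls Dt^{-9/8}.
\]
By \eqref{i4} and the induction hypothesis, $\|K_\beta\|\ls D/t$; note that $K_0=0$. Let $\zeta=1$ on $\{|z|\le1/3\}$, with support in $\{|z|\le1/2\}$. From \eqref{ce0}, \eqref{known} and H\"older's inequality,
\[
\|\Delta_a(\zeta(x/t)w)\|_{L^{8/5}}\ls\|K_\beta\|+t^{1/4}Dt^{-11/8}\ls D/t .
\]
Put $c(t)=c[w(t)]$. Lemma \ref{ell} and \eqref{known} give
\begin{equation}\label{mode}
\|\na w-c(t)\na G\|_{L^8(r\le t/3)}\ls D/t,\qquad|c|+t|c'|\ls Dt^{-3/8}.
\end{equation}
If $\pa\Omega=\emptyset$, then $G=0$ and we are done. Otherwise we must show that $|c|\ls D/t$.

\subsection{An equation for the flux}
On $\R^2$ we have $\square(\chi_1w)=H+b[w]$, where
\[
H=\chi_1\square w,\qquad b[w]=-2\na\chi_1\cdot\na w-w\Delta\chi_1,\qquad\int b[w]\,dx=-c .
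\]
Let $\mathsf E(\tau,y)=\frac1{2\pi}(\tau^2-|y|^2)_+^{-1/2}$ be the fundamental solution. The function $\chi_1w$ vanishes at $x=0$. Its data at time $t_1$ have compact support and are $O(D)$ in $H^3\times H^2$, so their free evolution is $O(D/t)$ at $x=0$. Duhamel's formula gives
\begin{equation}\label{duh}
\int_{t_1}^t\!\!\int\mathsf E(t-s,y)\,b[w](s,y)\,dy\,ds+g(t)=O(D/t),\qquad g(t)=\int_{t_1}^t\!\!\int\mathsf E(t-s,y)H(s,y)\,dy\,ds .
\end{equation}

For fixed $L\ge1$, the function $\mathsf E(\tau,\cdot)-\frac1{2\pi(L+\tau)}$ is $O(\jb\tau^{-2})$ in $L^{8/7}(2\le r\le3)$. By \eqref{mode} and Poincar\'e's inequality, $\|b[w]-c(s)b[G]\|_{L^8}\ls D/s$. So with $\tau=t-s$,
\[
\int\mathsf E\,b[w]\,dy=-\frac{c(s)}{2\pi(L+\tau)}+k_L(\tau)c(s)+O\Big(\frac D{s\jb\tau^2}\Big),\qquad k_L(\tau)=\int\mathsf E\,b[G]\,dy+\frac1{2\pi(L+\tau)} .
\]
Here $k_L=O(\jb\tau^{-2})$ and $\int_0^\infty k_L=\int_0^\infty k_1-\frac1{2\pi}\log L$. Fix $L$ so large that $\kappa=-\int_0^\infty k_L$ is positive. By the bounds for $c$ and $c'$ in \eqref{mode}, $\int_{t_1}^tk_L(t-s)c(s)\,ds=-\kappa c(t)+O(D/t)$. Thus \eqref{duh} becomes
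\begin{equation}\label{V}
\kappa\,c(t)+\frac1{2\pi}\int_{t_1}^t\frac{c(s)\,ds}{L+t-s}=g(t)+O(D/t).
\end{equation}

\subsection{Estimate of $g$}
We have $|H|\ls|\Ga^{\le m-2}N|$. For $2\le r\le s/4$, the radial Sobolev inequality on $[r,2r]$, with \eqref{i1} and \eqref{known}, gives $\|\pa\Ga^{\le m-1}u(s,r,\cdot)\|_{L^2_\theta}\ls Ds^{-3/8}r^{-1}$. Hence, by \eqref{i1} and \eqref{e1},
\begin{equation}\label{H}
\int_0^{2\pi}|H|\,d\theta\ls\begin{cases}Ds^{-11/8}r^{-2},&r\le s/4,\\ Ds^{-2}(s-r)^{-1},&r\ge s/4,\end{cases}\qquad\quad\|H(s)\|_{L^1}\ls D/s .
\end{equation}
For the $L^1$ bound in $r\ge s/4$ we used $s|H|\ls P_m^2$. We split the integral defining $g$ into three regions.

Case 1: $s\ge t/4$ and $r\le s/4$. Since $\int_r^t\mathsf E\,d\tau\ls\log t$ for $r\ge2$, this region contributes $O(Dt^{-11/8}\log^2t)$.

Case 2: $s\ge t/4$ and $r\ge s/4$. Put $q=s-r$ and $d=2s-t$, so that $\mathsf E\ls t^{-1/2}(q-d)_+^{-1/2}$. Where $|q-d|\ge|d|/2$ we use the $L^1$ bound in \eqref{H}. Elsewhere $q\sim d$, and we use the angular bound. In both cases the $y$-integral is $O(Dt^{-3/2}|d|^{-1/2})$. After integration in $s$, this region contributes $O(D/t)$.

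Case 3: $s\le t/4$. Here $r\le s$, so $\mathsf E=\frac1{2\pi t}+O(s/t^2)$. This region contributes $g_1(t)+O(D/t)$, where
\[
g_1(t)=\frac1{2\pi t}\int_{t_1}^{\max\{t_1,t/4\}}\!\!\int H\,dy\,ds,\qquad|g_1|+t|g_1'|\ls\frac{D\log t}t .
\]

Therefore $g=g_1+O(D/t)$. Lemma \ref{volt}, applied to \eqref{V} in the variable $t-t_1$, gives $|c|\ls D/t$. This proves \eqref{L8}, and with it Proposition \ref{apriori} and Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{conv}}

Let $\mathcal D=C_c^\infty(\Omega\cap\{r<1\})^2$. We first show that the linear Dirichlet problem $\square_au=0$ cannot satisfy \eqref{bound} with one constant $C$ for all $f\in\mathcal D$. If it did, the identity $t\pa_t=L_0-r\pa_r$ would give
\begin{equation}\label{led}
t\,\|\pa\pa_t^mu(t)\|_{r\le1}\le C'\|f\|_{(m)} .
\end{equation}
Let $\gamma:[0,\ell]\to\{r<1\}$ be a trajectory with endpoints in $\Omega$. Ralston's Gaussian beam construction, which allows transversal reflections \cite{Ra69,Ra82}, provides solutions $u_\lambda$ of energy one with data $f_\lambda\in\mathcal D$. As $\lambda\to\infty$ they concentrate, with their derivatives, on the ray $t\mapsto\gamma(t-2)$ at time frequency $\lambda$. In particular,
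\[
\limsup_{\lambda\to\infty}\lambda^{-m}\|f_\lambda\|_{(m)}\le C_0,\qquad\liminf_{\lambda\to\infty}\lambda^{-m}\|\pa\pa_t^mu_\lambda(2+\ell)\|_{r\le1}\ge C_0^{-1},
\]
where $C_0$ depends only on $a,\rho,m$. Then \eqref{led} gives $\ell\le C'C_0^2$ for all such $\gamma$, which contradicts trapping.

The last assertion of the theorem now follows from the uniform boundedness principle. We apply it to the maps $f\mapsto\pa\Ga^{\le m}u(t)$ on the closure of $\mathcal D$ in $H^{m+1}\times H^m$, which consists of compatible data.

Finally, suppose that for some $h$ there were constants $\ve_0,C$ as in the statement. For $f\in\mathcal D$ let $u^\ve$ be the solution with data $\ve f$. By \eqref{bound}, its nonlinearity is $O(\ve^2)$ in $L^2$. So on bounded time intervals $u^\ve/\ve$ converges in energy, as $\ve\to0$, to the linear solution with data $f$. By weak lower semicontinuity that solution obeys \eqref{bound} with the same $C$. We have just shown this to be impossible.\qed

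\end{document}
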